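\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\vep}{\varepsilon}

\title{Scalar curvature splitting theorems\\ without topological assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ have scalar curvature $S\ge S_0$ and a compact, locally weakly outermost boundary $N$ of mean curvature at most $H_0$. For the values of $S_0$ and $H_0$ that belong to cylinders and hyperbolic cusps, Galloway and Jang proved that $M$ splits near $N$ if $N$ admits no metric of positive scalar curvature. We show that the splitting holds whenever the boundary metric is Ricci flat, and that no other metric which can occur forces it. More generally, for all $S_0$ and $H_0$ and in all dimensions $n\ge3$, we determine which metrics occur on such a boundary and which of them force a splitting. As a consequence, $M$ splits along any closed two-sided area-minimizing Einstein hypersurface of scalar curvature $S_0$, even if the Einstein metric is unstable.
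\end{abstract}

\section{Introduction}

R. Schoen and S.-T. Yau \cite{SY} showed that positivity of scalar curvature passes, after a conformal change, from a manifold to its closed two-sided stable minimal hypersurfaces. The borderline case leads to a splitting theorem, due to M. Cai and G. Galloway \cite{CG} in dimension three and to Cai \cite{Cai} in general.

\begin{prop}\label{cai}
Let $N$ be a closed, two-sided, locally area-minimizing hypersurface in a manifold with $S\ge0$. If $N$ admits no metric of positive scalar curvature, then $N$ is Ricci flat and has a neighborhood that is a Riemannian product.
\end{prop}

In dimension three there are analogues for $S\ge S_0$ with either sign of $S_0$; see \cite{BBN,Nunes,MM}. In higher dimensions, V. Moraru \cite{Moraru} treated $S_0<0$ for hypersurfaces whose metric attains the $\sigma$-constant. The higher dimensional results for $S_0>0$ known to us, such as \cite{BCBS,Mendes,Lee}, also assume that the ambient Ricci curvature is nonnegative. A warped version of Proposition \ref{cai} was proved in \cite{ACG}, with area replaced by the \emph{brane action}, that is, area minus a constant $H_0$ times enclosed volume.

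Galloway and H. C. Jang \cite{GJ} replaced minimization by a barrier condition. Let $(M^n,g)$, $n\ge3$, have compact boundary $N$. Throughout, $M$ and $N$ are connected, metrics are smooth up to the boundary, and mean curvature is the divergence of the unit normal that points away from $N$ into $M$. Given $H_0\in\mathbb R$, one calls $N$ \emph{weakly outermost} if no compact hypersurface in $M\setminus N$ cobordant to $N$ has $H<H_0$ everywhere. It is \emph{locally weakly outermost} if this holds in some neighborhood of $N$. The following combines Theorems 1.3 and 1.4 of \cite{GJ}.

\begin{prop}\label{gj}
Let $\vep\in\{0,\pm1\}$. Suppose that $S\ge-\vep^2n(n-1)$, that $H_N\le H_0=\vep(n-1)$, and that $N$ is locally weakly outermost. If $N$ admits no metric of positive scalar curvature, then the induced metric $h$ is Ricci flat and $g=dt^2+e^{2\vep t}h$ near $N$.
\end{prop}

Later extensions to bands and initial data sets \cite{EGM} and to free boundaries \cite{dAM} retain a topological hypothesis of this kind. The purpose of this paper is to remove that hypothesis and to find the exact condition that takes its place. Our main result is the following.

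\begin{thm}\label{main}
Let $(M,g)$ be an $n$-dimensional $(n\ge3)$ Riemannian manifold with compact boundary $N$ and induced metric $h$. Let $\vep\in\{0,\pm1\}$, and suppose that
\begin{enumerate}
\item $S\ge-\vep^2n(n-1)$,
\item $H_N\le H_0=\vep(n-1)$,
\item $N$ is locally weakly outermost.
\end{enumerate}
If $h$ is Ricci flat, then a neighborhood of $N$ is isometric to $([0,\delta)\times N,\,dt^2+e^{2\vep t}h)$. If $h$ is not Ricci flat, then $(N,h)$ is also the boundary of a manifold that satisfies 1--3 and has no such neighborhood.
\end{thm}

\begin{rem}
Theorem \ref{main} contains Proposition \ref{gj}; see Remark \ref{contains}. It also applies to Ricci flat manifolds that do admit positive scalar curvature, such as simply connected manifolds with holonomy $G_2$.

The closest earlier work is that of C. Li and C. Mantoulidis \cite{LM} on the case $\vep=0$. They showed that the metric of an outermost minimal boundary is a limit of metrics with $-2\Delta+S_h>0$. Using \cite{DWW,AKWW}, they noted that a metric with a parallel spinor on the universal cover is not such a limit. All known closed Ricci flat manifolds are of this kind, but whether some Ricci flat metric can be such a limit is recorded in \cite{LM} as an open question. Theorem \ref{main} holds whatever the answer.
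\end{rem}

Theorem \ref{main} is part of a classification valid for all constants $S_0,H_0\in\mathbb R$. Put
\[
m=n-1,\qquad a=\frac{H_0}{m},\qquad \kappa=S_0+\frac nm H_0^2 .
\]
The constants in Theorem \ref{main} have $\kappa=0$. An \emph{extension} of $(N,h)$ is a manifold $(M,g)$ with boundary $(N,h)$ such that $S\ge S_0$ and $H_N\le H_0$. We say that $N$ is \emph{shielded} if a neighborhood of $N$ is foliated by hypersurfaces $N_t$, $0\le t<\delta$, with $N_0=N$ and $H_{N_t}<H_0$ for all $t>0$. A shielded boundary is not locally weakly outermost, and it does not locally minimize the brane action.

Let $\lambda=\lambda(h)$ be the first eigenvalue of $L_h=-2\Delta+S_h$, and let $u>0$ be the eigenfunction with $\int_Nu^2=1$. Define
\[
T=\Ric_h-2\frac{\nabla^2u}{u}-\frac\lambda m h,\qquad
\rho=\frac\lambda m u^3-u|\nabla u|^2,\qquad \beta=-\int_N\rho .
\]
The tensor $T$ is trace free. When $\beta=0$, solve $-\dv(u^2\nabla\zeta)=\rho$ and put
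\[
q=\int_Nu^2\Big(2m|\nabla u|^2-(4m-3)\langle\nabla u,\nabla\zeta\rangle+3m|\nabla\zeta|^2\Big).
\]
Finally, set
\[
d_0=\lambda-\kappa,\qquad d_1=2H_0\beta,\qquad
d_2=\frac14\int_Nu^4|T|^2-\frac{H_0^2}{m}\,q .
\]
The number $d_2$ is defined only when $d_1=0$, and its last term is omitted if $H_0=0$.

\begin{thm}\label{class}
Let $(N,h)$ be a closed connected Riemannian manifold of dimension $m\ge2$, and let $S_0,H_0\in\mathbb R$. Exactly one of the following cases occurs.
\begin{enumerate}
\item[\rm(a)] $d_0=d_1=0$ and $T=0$. Equivalently, either
\begin{enumerate}
\item[\rm(i)] $\kappa=0$ and $h$ is Ricci flat, or
\item[\rm(ii)] $H_0=0$ and $\Ric_h-2u^{-1}\nabla^2u=\frac{S_0}{m}h$.
\end{enumerate}
Then, in every extension, either $N$ is shielded or a neighborhood of $N$ is isometric to $[0,\delta)\times N$ with the metric $dt^2+e^{2at}h$ in case {\rm(i)}, or $u^2dt^2+h$ in case {\rm(ii)}.
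\item[\rm(b)] The list $d_0,d_1,d_2$ has a nonzero entry, and the first such entry is negative. Then $N$ is shielded in every extension.
\item[\rm(c)] Neither {\rm(a)} nor {\rm(b)} holds. Then there is an extension $[0,\delta)\times N$ with $H_N=H_0$ in which, for $t>0$, we have $S>S_0$ and the slice $\{t\}\times N$ has constant mean curvature greater than $H_0$.
\end{enumerate}
\end{thm}

The models in (a) and the extensions in (c) have weakly outermost boundary, by the maximum principle. So $h$ occurs on a locally weakly outermost boundary exactly in cases (a) and (c), and it forces a splitting exactly in case (a). The examples in (c) are local, and we do not claim that they extend to complete manifolds.

\begin{rem}
For $\kappa=0$ the list is simple. Metrics with $\lambda<0$ are in case (b), and metrics with $\lambda>0$ are in case (c). A metric with $\lambda=0$ that is not Ricci flat is in case (c), unless $H_0<0$ and $S_h\not\equiv0$, when it is in case (b). The term $q$ matters only if $\kappa>0$ and $H_0\neq0$. The equation in (ii) is that of static near horizon geometries \cite{BGKW}. Its closed solutions are Einstein if $S_0\le0$ \cite{KK}, but need not be if $S_0>0$ \cite{Bohm}. Shielding does occur in case (a), as the toroidal Kottler metrics in \cite[Remark 1]{GJ} show.
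\end{rem}

Since the hypothesis ``not shielded'' also covers minimizers, we obtain the following.

\begin{cor}\label{einstein}
Let $N$ be a closed, connected, two-sided, locally area-minimizing hypersurface embedded in the interior of a manifold $(M^n,g)$, $n\ge3$, with $S\ge S_0$. If the induced metric $h$ is Einstein with scalar curvature $S_0$, then a neighborhood of $N$ is isometric to $((-\delta,\delta)\times N,\,dt^2+h)$.
\end{cor}

The local splitting theorems of \cite{CG,Cai,BBN,Nunes,Moraru} are special cases, because in each of them stability already makes $h$ Einstein with scalar curvature $S_0$. The corollary also covers, for instance, the Einstein metric on $S^2\times S^2$, which is a limit of metrics with the same volume and larger scalar curvature.

Like \cite{ACG,BBN}, we foliate a neighborhood of $N$ by hypersurfaces of constant mean curvature, and like \cite{MM,Moraru} we derive a differential inequality for that mean curvature. Those papers bound the curvature of each leaf separately, using topology or the $\sigma$-constant, and no such bound is available here. Instead we show that the first eigenvalue of a leaf can gain at most a multiple of the squared $L^2$ distance from its metric to $h$. The scalar curvature inequality, in turn, bounds the squared $L^2$ speed of the leaf metrics by that gain. As no derivative is lost, the leaves cannot leave $h$. For the examples we use a first eigenfunction as the lapse, an idea of Mantoulidis and Schoen \cite{MS}. When $S_0=H_0=0$, part (c) is essentially contained in \cite{MS,CM,LM}.

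Section 2 collects background. Theorem \ref{class}(a), Corollary \ref{einstein} and a global splitting theorem are proved in Section 3. The remaining parts of Theorem \ref{class}, and Theorem \ref{main}, are proved in Section 4.

\section{Collars and the first eigenvalue}

A \emph{collar} is a metric $g=\psi^2dt^2+h_t$ on $[0,\delta)\times N$, where $\psi=\psi_t>0$ and $h_0=h$. We decrease $\delta$ whenever necessary. For tensor fields, $O(t^j)$ means $t^j$ times a field that is smooth up to $t=0$. The leaf $N_t=\{t\}\times N$ has second fundamental form $\dot h_t/2\psi$, whose trace free part we denote by $\chi=\chi_t$. The variation formula for mean curvature and the Gauss equation give
\begin{equation}\label{Hdot}
2\,\partial_tH=\Big(L_{h_t}-S-|\chi|^2-\frac nmH^2\Big)\psi .
\end{equation}
We call a collar \emph{CMC} if $H=H_0+f(t)$ for a function $f$ of $t$ alone. With $P_t=L_{h_t}-|\chi_t|^2$, we then have
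\begin{align}
\dot h_t&=2\psi\big(\chi_t+(a+f/m)h_t\big),\label{hdot}\\
(P_t-\kappa)\psi&=2f'+(S-S_0)\psi+\frac nm(2H_0+f)f\psi .\label{lapse}
\end{align}

\subsection{Foliations of constant mean curvature}

The next lemma is a standard argument; compare \cite{ACG,BBN,GJ}.

\begin{lem}\label{fol}
Let $(M,g)$ be an extension of $(N,h)$ in which $N$ is not shielded. Then $H_N\equiv H_0$ and $\lambda\ge\kappa$. If $\lambda=\kappa$, then a neighborhood of $N$ is a CMC collar with $\psi_0=u$, $\chi_0=0$, $f(0)=f'(0)=0$, and $S=S_0$ on $N$.
\end{lem}

\begin{proof}
Let $J=L_h-S-|\chi|^2-\frac nmH_N^2$ on $N$. For $\phi>0$, the normal graphs of $t\phi$ foliate a neighborhood of $N$ and have mean curvature $H_N+\frac t2J\phi+O(t^2)$. Hence $N$ is shielded if $J\phi<0$ on the closed set $Z=\{H_N=H_0\}$.

If $Z\ne N$, choose $V\ge0$ supported in $N\setminus Z$ and so large that $J-V$ has negative first eigenvalue. Its positive eigenfunction satisfies $J\phi<0$ on $Z$. Therefore $Z=N$. In the same way, $J$ has nonnegative first eigenvalue. Testing $J$ with $u$ gives
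\[
0\le\lambda-\kappa-\int_N\big(S-S_0+|\chi|^2\big)u^2 .
\]
Thus $\lambda\ge\kappa$. In the case of equality, $S=S_0$ and $\chi=0$ on $N$, and $J=L_h-\kappa$ has kernel $\mathbb Ru$.

In that case extend $g$ smoothly across $N$, and consider the map
\[
(\phi,c)\mapsto\Big(H(\operatorname{graph}\phi)-H_0-c,\ \int_Nu\phi\Big)
\]
from a neighborhood of $0$ in $C^{2,\alpha}\times\mathbb R$ to $C^{0,\alpha}\times\mathbb R$. Its derivative at $0$ is $(\phi,c)\mapsto(\frac12J\phi-c,\int u\phi)$, which is invertible. So there is a smooth family $(\phi_t,f(t))$ that is mapped to $(0,t)$. Differentiating at $t=0$ gives $f'(0)=0$ and $\dot\phi_0=u>0$. For small $t\ge0$ the graphs therefore foliate a neighborhood of $N$ in $M$, and their orthogonal trajectories give the collar coordinates.
\end{proof}

\begin{rem}\label{push}
The same choice of $\phi$ shows the following. Let $\Sigma$ be a closed connected two-sided immersed hypersurface with $H\le H_0$, and let $U\subset\Sigma$ be open and nonempty. Then $\Sigma$ has arbitrarily small outward perturbations with $H<H_0$ off $U$.
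\end{rem}

\subsection{Variation of the first eigenvalue}

First eigenvalues are simple, so they and their normalized eigenfunctions depend smoothly on parameters. Keeping $\lambda=\lambda(h)$ fixed, define for a metric $\gamma$ and a function $v$
\[
\cF(\gamma,v)=\int_N\big(2|dv|_\gamma^2+(S_\gamma-\lambda)v^2\big)\,dV_\gamma .
\]
Then $\cF(h,u)=0$, and $u$ is a critical point of $\cF(h,\cdot)$. Put $\omega=u\Delta u+|\nabla u|^2+\frac\lambda mu^2$. Integration by parts gives $\int_Nu\omega=-\beta$.

\begin{lem}\label{var}
The derivatives at $h$ of $\gamma\mapsto\lambda(\gamma)$ and of $\gamma\mapsto\cF(\gamma,u)$ in a direction $k$ both equal
\begin{equation}\label{dlambda}
-\int_Nu^2\langle T,k\rangle-\int_N\omega\tr k .
\end{equation}
If $T=0$, then $\omega$ is the constant $\lambda/(m\vol(h))$. If also $\lambda=0$, then $u$ is constant and $h$ is Ricci flat.
\end{lem}

\begin{proof}
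The two derivatives agree by the variational characterization of $\lambda$. The variation of scalar curvature is $\dv\dv k-\Delta\tr k-\langle\Ric,k\rangle$. Since $(S_h-\lambda)u=2\Delta u$, the derivative of $\cF$ is
\[
\int_N\big\langle\nabla^2(u^2)-2\,du\otimes du-u^2\Ric,\,k\big\rangle+\big(|\nabla u|^2+u\Delta u-\Delta(u^2)\big)\tr k ,
\]
which is \eqref{dlambda}. It vanishes for every Lie derivative $k=\cL_Xh$. If $T=0$, it follows that $\omega$ is constant. The remaining claims follow from $\omega=\frac12\Delta(u^2)+\frac\lambda mu^2$.
\end{proof}

We can now check the equivalence stated in Theorem \ref{class}(a). If $T=0$, then $\beta=-\omega\int u$ vanishes exactly when $\lambda=0$. So $d_0=d_1=0$ and $T=0$ imply (i) or (ii). The converse is clear for (i), and follows for (ii) by taking the trace. In both cases $d_2=0$, so (a) and (b) exclude each other. By \eqref{lapse}, both models have $S=S_0$.

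\begin{rem}\label{contains}
Suppose that $N$ admits no metric of positive scalar curvature. Then $\lambda(\gamma)\le0$ for every $\gamma$, by comparison with the conformal Laplacian, or by Gauss--Bonnet if $m=2$. Under assumptions 1--3 of Theorem \ref{main}, Lemma \ref{fol} gives $\lambda(h)\ge0$, so $h$ maximizes $\lambda$ and $\lambda(h)=0$. Taking $k=T$ in \eqref{dlambda} gives $T=0$. Hence $h$ is Ricci flat.
\end{rem}

\section{Proof of the splitting theorem}

In this section $T=0$, and $\|\cdot\|$ is the $L^2$ norm with respect to $h$. The letters $c,C$ denote positive constants. By Lemma \ref{var}, $(h,u)$ is a critical point of the diffeomorphism invariant functional
\[
\cG(\gamma,v)=\cF(\gamma,v)+2\omega\vol(\gamma).
\]
It need not be a local maximum in $\gamma$. What we use is the following one-sided estimate, in which no derivative of $k$ appears on the right. Fix $\alpha\in(0,1)$.

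\begin{prop}\label{key}
There is a linear map $k\mapsto w=w(k)$ from smooth symmetric $2$-tensors to smooth functions, with $\|w\|\le C\|k\|$ and $\|w\|_{C^{2,\alpha}}\le C\|k\|_{C^{2,\alpha}}$, such that
\[
\cG(h+k,u+w)\le\cG(h,u)+C\|k\|^2
\]
whenever $\|k\|_{C^{2,\alpha}}$ is sufficiently small.
\end{prop}

\begin{proof}
We first reduce the claim to an estimate for the second variation. Let $\gamma=h+k$, let $\nabla$ be the connection of $h$, and let $\Gamma=\nabla^\gamma-\nabla$. The first order form of the Einstein--Hilbert integrand reads
\[
S_\gamma=\gamma^{ij}(\Ric_h)_{ij}+\dv_\gamma W+\gamma^{ij}\big(\Gamma^p_{il}\Gamma^l_{jp}-\Gamma^p_{ij}\Gamma^l_{lp}\big),
\qquad W^l=\gamma^{ij}\Gamma^l_{ij}-\gamma^{li}\Gamma^j_{ij}.
\]
Insert this in $\cG(h+k,u+w)$, for an arbitrary function $w$, and replace $v^2\dv_\gamma W$ by $-2v\,dv(W)$. With $z=(k,w)$, the integrand becomes a polynomial of degree two in $\nabla z$ whose coefficients depend smoothly on the point and on $z$. Since $(h,u)$ is critical, Taylor's theorem gives, for uniformly small $z$,
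\begin{equation}\label{taylor}
\cG(h+k,u+w)\le\cG(h,u)+Q(z)+C\int_N\big(|z||\nabla z|^2+|z|^2|\nabla z|+|z|^3\big),
\end{equation}
where $Q$ is half the second variation.

By integration by parts and by the Cauchy--Schwarz inequality, respectively,
\[
\int_N|\nabla z|^4\le C\|z\|_{C^2}\int_N|z||\nabla z|^2,\qquad
\Big(\int_N|z||\nabla z|^2\Big)^2\le\|z\|^2\int_N|\nabla z|^4 .
\]
Together these give $\int|z||\nabla z|^2\le C\|z\|_{C^2}\|z\|^2$. So the last term of \eqref{taylor} is at most $C\|z\|_{C^2}\|z\|^2$. It remains to choose $w(k)$, with the stated bounds, so that $Q(k,w)\le C\|k\|^2$.

We use the $L^2$-orthogonal decomposition of Berger and Ebin \cite{BE},
\[
k=k_0+\cL_Xh,\qquad\dv k_0=0,
\]
where $X$ is orthogonal to the Killing fields. The field $X$ solves the elliptic system $\dv\cL_Xh=\dv k$. Korn's inequality and the Schauder estimates give $\|X\|_{H^1}\le C\|k\|$ and $\|X\|_{C^{3,\alpha}}\le C\|k\|_{C^{2,\alpha}}$. Define
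\[
\tau=\tr k_0,\qquad w_0=-\tfrac12u\tau,\qquad w(k)=w_0+X(u).
\]
Then $w(k)$ satisfies the stated bounds.

Diffeomorphism invariance gives $D\cG_{(\gamma,v)}(\cL_X\gamma,X(v))=0$ for all $(\gamma,v)$. Differentiating this at the critical point $(h,u)$ shows that $(\cL_Xh,X(u))$ lies in the kernel of the second variation. Hence $Q(k,w)=Q(k_0,w_0)$.

To first order in $k_0$, we have $\Gamma^l_{ij}=\frac12(\nabla_ik_{0\,jl}+\nabla_jk_{0\,il}-\nabla_lk_{0\,ij})$ in an orthonormal frame, and $W=-\nabla\tau$. So the terms of $Q(k_0,w_0)$ that are quadratic in first derivatives are
\[
\int_N2|\nabla w_0|^2+2u\langle\nabla w_0,\nabla\tau\rangle
+u^2\Big(\tfrac14|\nabla\tau|^2-\tfrac14|\nabla k_0|^2+\tfrac12\nabla_lk_{0\,ip}\nabla_pk_{0\,il}\Big).
\]
All other terms are bounded by $C\int(|k_0||\nabla k_0|+|k_0|^2)$. So is the last term displayed: integrate by parts, commute derivatives, and use $\dv k_0=0$. Substituting $w_0=-\frac12u\tau$, we obtain
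\[
Q(k_0,w_0)\le-\frac14\int_Nu^2\big(|\nabla k_0|^2+|\nabla\tau|^2\big)+C\int_N\big(|k_0||\nabla k_0|+|k_0|^2\big)\le C\|k_0\|^2 .
\]
Since $\|k_0\|\le\|k\|$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(a)]
Suppose that $N$ is not shielded, and take the CMC collar of Lemma \ref{fol}. Recall that either $a=0$, or else $\kappa=\omega=0$ and $u$ is constant. Let $\bar\psi(t)$ be the mean of $\psi_t$ with respect to $h$, and set
\[
\sigma(t)=a\int_0^t\bar\psi,\qquad k_t=e^{-2\sigma(t)}h_t-h,\qquad v_t=u+w(k_t).
\]
For small $t$, Proposition \ref{key} applies to $k_t$, the metrics $h_t$ are uniformly equivalent to $h$, and $\psi_t$ and $v_t$ lie between positive constants. Put
\[
R(t)=|f(t)|+\int_0^t|f|+\|k_t\|^2,\qquad Y(t)=\|\chi_t\|^2+\|d(v_t/\psi_t)\|^2 .
\]

We first note that
\begin{equation}\label{upper}
\cF(h_t,v_t)\le CR(t).
\end{equation}
If $a=0$, this follows from Proposition \ref{key} and $\frac d{dt}\vol(h_t)=f\int\psi\,dV_{h_t}$. If $a\ne0$, it follows from the same proposition, since then $\cF(h_t,v_t)=e^{(m-2)\sigma}\cG(h+k_t,v_t)$ and $\cG(h,u)=0$.

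Next, multiply \eqref{lapse} by $v^2/\psi$ and integrate over $N_t$. The identity
\[
|dv|^2-\langle d(v^2/\psi),d\psi\rangle=\psi^2|d(v/\psi)|^2
\]
gives
\[
\cF(h_t,v_t)=\int_{N_t}2f'\frac{v^2}{\psi}+2\psi^2|d(v/\psi)|^2+v^2\Big(|\chi|^2+S-S_0+\frac nm(2H_0+f)f\Big).
\]
Use \eqref{upper} and $S\ge S_0$, and divide by $2\int v^2/\psi$. The result is
\begin{equation}\label{fprime}
f'+cY\le CR .
\end{equation}

We now bound the speed of $k_t$. By \eqref{hdot},
\[
\dot k_t=2e^{-2\sigma}\Big(\psi\chi_t+\frac{\psi f}{m}h_t+a(\psi-\bar\psi)h_t\Big).
\]
The last term is present only when $a\neq0$, and then $u$ is constant. In that case write $\psi=r(u+w)$, where $r=\psi/v$, and let $\bar r$ be the mean of $r$. The Poincar\'e inequality gives
\[
\|\psi-\bar\psi\|\le\|\psi-\bar ru\|\le C\big(\|dr\|+\|w\|\big)\le C\big(Y^{1/2}+\|k_t\|\big).
\]
In both cases, therefore, $\|\dot k_t\|^2\le C(Y+R)$. Adding a small multiple of this to \eqref{fprime}, we find constants $c_1,C_1>0$ such that
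\begin{equation}\label{p}
p:=C_1R-f'\ \ge\ c_1\big(Y+\|\dot k_t\|^2\big).
\end{equation}

Let $I(t)=\int_0^tp$ and $f_*(t)=\max_{[0,t]}|f|$. Both are nonnegative and nondecreasing. Since $k_0=0$,
\[
\|k_t\|^2\le t\int_0^t\|\dot k_s\|^2ds\le\frac{t}{c_1}I(t).
\]
Since $f(0)=0$, it follows that for all small $t$
\[
|f(t)+I(t)|=C_1\int_0^tR\le Ct\big(f_*(t)+I(t)\big)\le\tfrac14\big(f_*(t)+I(t)\big).
\]
This gives first $f_*\le\frac53I$ and then $f\le-\frac13I$.

If $I(t)>0$ for all small $t>0$, then $N$ is shielded, contrary to assumption. So $I(t_0)=0$ for some $t_0>0$. By \eqref{p}, $k_t=0$ and $Y=0$ on $[0,t_0]$. Hence $h_t=e^{2\sigma}h$ and $v_t=u$, and $\psi_t=b(t)u$ for some positive function $b$. If $a=0$, the variable $s=\int_0^tb$ puts $g$ in the form $u^2ds^2+h$. If $u$ is constant, the variable $s=\int_0^t\bar\psi$ puts $g$ in the form $ds^2+e^{2as}h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{einstein}]
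Each side of $N$ is an extension with $H_0=0$. Neither side is shielded, since the leaves would then have less area than $N$. Apply Theorem \ref{class}(a), with $u$ constant, to both sides.
\end{proof}

There is also a global version, which extends Theorems 3.1 and 3.2 of \cite{GJ}. In continuing the foliation one must exclude a limit leaf that touches itself. This is done in \cite{EGM} by inserting a neck. We use the standard rounding of corners instead.

\begin{thm}\label{global}
Let $(M,g)$ be a complete noncompact extension of $(N,h)$ with $N$ weakly outermost. Suppose that $\Ric_h=\frac\kappa mh$ and $\kappa H_0=0$. Then $(M,g)$ is isometric to $([0,\infty)\times N,\,dt^2+e^{2at}h)$.
\end{thm}

\begin{proof}
Let $E$ be the normal exponential map of $N$. Let $\delta$ be maximal such that $E$ embeds $([0,\delta)\times N,\,dt^2+e^{2at}h)$ isometrically. By Theorem \ref{class}(a), $\delta>0$. If $\delta=\infty$, the image is open and closed, and we are done.

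Suppose that $\delta<\infty$. By completeness, $E$ is an isometric immersion on $[0,\delta]\times N$. Since it is injective for $t<\delta$, the immersed leaf $N_\delta$ misses the earlier leaves, and two sheets of $N_\delta$ can meet only with opposite normals. Apply Theorem \ref{class}(a) to $E^*g$ on a short collar beyond $\{\delta\}\times N$. We obtain immersed leaves $N_t$, $t>\delta$, which either have $H<H_0$ or continue the warped product. If $N_\delta$ is embedded, both alternatives are impossible. So two sheets of $N_\delta$ touch. They bound disjoint regions and have principal curvatures $a$, so $a\ge0$.

If $a=0$, the sheets are totally geodesic and coincide near any point of contact. The set of double points is then open and closed in $N_\delta$. This makes the compact set $E([0,\delta]\times N)$ open in $M$, contrary to noncompactness.

If $a>0$, the separation of two touching sheets is a strictly convex function near the point of contact. So there are finitely many such points. For $t$ slightly larger than $\delta$, the leaf $N_t$ has $H\le H_0$ and meets itself only near these points. There its two sheets cross transversally along a small sphere, and each has a disc buried in the region behind the other. By Remark \ref{push}, after a small perturbation we have $H<H_0$ except in the interior of one buried disc.

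Near a crossing, the region swept out is $\{\min(r_1,r_2)\le0\}$, where $r_1,r_2$ are the signed distances to the sheets. Choose a smooth $\Theta$ with $\Theta(s)=|s|$ for $|s|\ge1$ and $\Theta''>0$ on $(-1,1)$. For small $\eta>0$, replace the minimum by
\[
r=\frac{r_1+r_2}{2}-\eta\,\Theta\Big(\frac{r_1-r_2}{2\eta}\Big).
\]
With $b=\frac12(1-\Theta')$, we have $dr=b\,dr_1+(1-b)\,dr_2$ and
\[
\nabla^2r=b\nabla^2r_1+(1-b)\nabla^2r_2-\frac{\Theta''}{4\eta}(dr_1-dr_2)^2 .
\]
By transversality, $dr$ and $dr_1-dr_2$ are uniformly linearly independent near the crossing. Where $b$ is close to $0$ or $1$, the first two terms contribute less than $H_0$ to the mean curvature of $\{r=0\}$, and the last contributes at most $0$. Elsewhere the last term contributes at most $-c/\eta$. For small $\eta$ we obtain a smooth hypersurface cobordant to $N$ with $H<H_0$, which is a contradiction.
\end{proof}

\section{Obstructions and collars that do not split}

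The numbers $d_0,d_1,d_2$ arise as Taylor coefficients of the first eigenvalue $\mu(t)$ of $P_t$. We write $\varphi_t>0$ for the corresponding eigenfunction, normalized in $L^2(h_t)$.

\begin{lem}\label{exp}
Suppose that $\lambda=\kappa$. Consider a CMC collar with $\psi_0=u$, $\chi_t=tB+O(t^2)$ and $f=O(t^2)$. Then $\mu(t)=\kappa+d_1t+O(t^2)$. If moreover $d_1=0$ and $(P_t-\kappa)\psi=O(t^2)$, then
\[
\mu(t)=\kappa+\Big(d_2-\int_Nu^2\big|B+\tfrac12uT\big|^2\Big)t^2+O(t^3).
\]
\end{lem}

\begin{proof}
Let $\phi_t=a\int_0^t\psi_s\,ds$, $\gamma_t=e^{2\phi_t}h$ and $\ell(t)=\lambda(\gamma_t)$. By \eqref{hdot}, $h_t=\gamma_t+t^2uB+O(t^3)$. Since $B$ is trace free, Lemma \ref{var} gives
\[
\mu(t)=\ell(t)-t^2\int_N\big(u^3\langle T,B\rangle+u^2|B|^2\big)+O(t^3).
\]
The same lemma, applied to $\gamma_t$, gives
\[
\ell'(t)=-2H_0\int_N\omega(\gamma_t)\,\psi_t\,dV_{\gamma_t}.
\]
In particular $\ell'(0)=d_1$. After completing the square, the second claim reduces to $\ell''(0)=-2H_0^2q/m$. If $H_0=0$, then $\ell$ is constant. So assume that $H_0\ne0$ and $\beta=0$.

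Let $u_t$ be the normalized first eigenfunction of $\gamma_t$. Both $u_t$ and $\psi_t$ equal $u$ at $t=0$ and are annihilated by $L_{\gamma_t}-\kappa$ up to $O(t^2)$. Their $t$-derivatives at $0$ therefore differ by a multiple of $u$. Thus $\psi_t=(1+bt)u_t+O(t^2)$ for a constant $b$, and
\[
\ell'(t)=2H_0(1+bt)\,\beta(\gamma_t)+O(t^2).
\]
It remains to show that $\dot\beta:=\frac d{dt}\beta(\gamma_t)|_{t=0}$ equals $-aq$.

In terms of $h$, the equation for $u_t$ is
\[
L_hu_t-2(m-2)\langle\nabla\phi_t,\nabla u_t\rangle-(m-1)\big(2\Delta\phi_t+(m-2)|\nabla\phi_t|^2\big)u_t=\ell e^{2\phi_t}u_t .
\]
Differentiate at $t=0$, where $\dot\phi=au$ and $\ell'=0$. Write $\dot u=au\eta$, and multiply by $u/2a$. This gives
\begin{align*}
-\dv(u^2\nabla\eta)&=(m-2)u|\nabla u|^2+(m-1)u^2\Delta u+\kappa u^3\\
&=(m-1)\dv(u^2\nabla u)+m\rho .
\end{align*}
Hence $\eta=m\zeta-(m-1)u$, up to a constant. Write $[x,y]=\int_Nu^2\langle\nabla x,\nabla y\rangle$. Then $\int\rho y=[\zeta,y]$ for every function $y$, and in particular $\frac\kappa m\int u^4=[u,u]+[u,\zeta]$. Differentiating
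\[
\beta(\gamma_t)=\int_N\Big(e^{(m-2)\phi_t}u_t|\nabla u_t|^2-\frac\ell me^{m\phi_t}u_t^3\Big)dV_h ,
\]
we find
\begin{align*}
a^{-1}\dot\beta&=2[u,\eta]-3[\zeta,\eta]+(m-2)[u,u]-\kappa\int_Nu^4\\
&=-2m[u,u]+(4m-3)[u,\zeta]-3m[\zeta,\zeta]=-q .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(b)]
Suppose that $N$ is not shielded in some extension. By Lemma \ref{fol}, $d_0\ge0$. Hence $d_0=0$, and the CMC collar of that lemma exists. Multiplying \eqref{lapse} by $\varphi_t$ and integrating over $N_t$, we get
\begin{equation}\label{int}
2f'\int\varphi+\int(S-S_0)\psi\varphi=(\mu-\kappa)\int\psi\varphi-\frac nm(2H_0+f)f\int\psi\varphi .
\end{equation}
If $d_1<0$, then Lemma \ref{exp} and $f=O(t^2)$ give $f'\le-ct$ for small $t$. So $N$ is shielded, a contradiction.

The other possibility is $d_1=0$ and $d_2<0$. Differentiating \eqref{int} at $t=0$ gives
\[
2f''(0)\int_Nu+\int_Nu^2\,\partial_tS=0 .
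\]
Here $\partial_tS\ge0$ on $N$, because $S\ge S_0$ with equality on $N$. Also $f''(0)\ge0$, because $N$ is not shielded. So both vanish. It follows that $f=O(t^3)$ and $S-S_0=O(t^2)$, and then \eqref{lapse} gives $(P_t-\kappa)\psi=O(t^2)$. By Lemma \ref{exp}, $\mu-\kappa\le d_2t^2+O(t^3)$. Now \eqref{int} yields $f'\le-ct^2$ for small $t$, and again $N$ is shielded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(c)]
We construct a CMC collar from the following data: trace free symmetric tensors $B,B'$ on $(N,h)$, a smooth function $f(t)$ with $f(0)=0$, and a polynomial
\[
\psi=u+t\xi_1+t^2\xi_2+t^3\xi_3,\qquad \xi_j\in C^\infty(N).
\]
In \eqref{hdot}, let $\chi_t$ be the $h_t$-trace free part of $tB+t^2B'$. Then \eqref{hdot} is an ordinary differential equation at each point of $N$, and it has a smooth solution with $h_0=h$ for small $t$. The leaves of $\psi^2dt^2+h_t$ have mean curvature $H_0+f(t)$, and the scalar curvature is determined by \eqref{lapse}.

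First take $f=0$. The Taylor coefficients of $h_t$ and $P_t$ through order $j$ do not depend on $\xi_i$ for $i\ge j$. The same is then true of $\varphi_t$. Since $\varphi_0=u$, we can choose $\xi_1,\xi_2,\xi_3$ in turn so that $\psi_t=\varphi_t+O(t^4)$. For any $B$ and $B'$, this arranges that
\begin{equation}\label{approx}
P_t\psi=\mu(t)\psi+O(t^4).
\end{equation}

We claim that $B$ and $B'$ can be chosen so that
\begin{equation}\label{pos}
\mu(t)=\kappa+bt^j+O(t^{j+1})\quad\text{for some }b>0\text{ and }0\le j\le3 .
\end{equation}
Take $B=-\frac12uT$ and $B'=0$. If the first nonzero entry of $d_0,d_1,d_2$ is positive, then \eqref{pos} holds with $j\le2$. This is clear for $d_0$, and follows from Lemma \ref{exp} and \eqref{approx} for $d_1$ and $d_2$.

The only case left in (c) is $d_0=d_1=d_2=0$ with $T\not\equiv0$. Here $\mu=\kappa+O(t^3)$. Replace $B'=0$ by $B'=\theta T$, with $\theta$ constant. This does not affect $h_t$ or $P_t$ through order two, so $\xi_1$ and $\xi_2$ are unchanged. The metric $h_t$ changes by $\frac23\theta t^3uT+O(t^4)$, and $|\chi_t|^2$ changes by $-\theta t^3u|T|^2+O(t^4)$. By Lemma \ref{var}, the coefficient of $t^3$ in $\mu$ changes by
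\[
-\frac23\theta\int_Nu^3|T|^2+\theta\int_Nu^3|T|^2=\frac\theta3\int_Nu^3|T|^2 .
\]
For large $\theta$, \eqref{pos} holds with $j=3$. This proves the claim.

Now keep $\psi$, $B$ and $B'$ fixed, and replace $f=0$ by $f=\eta t^{j+1}$, where $\eta>0$ is constant. This changes $h_t$, and hence $P_t\psi$, by $O(t^{j+2})$. By \eqref{lapse}, \eqref{approx} and \eqref{pos}, the new collar satisfies
\[
(S-S_0)\psi=\big(bu-2(j+1)\eta\big)t^j+O(t^{j+1}).
\]
Choose $\eta$ with $2(j+1)\eta<b\min u$. Then $S>S_0$ and $H=H_0+\eta t^{j+1}>H_0$ for small $t>0$, while $H_N=H_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\kappa=0$, $a=\vep$, and $N$ is not shielded. If $h$ is Ricci flat, Theorem \ref{class}(a) gives the splitting.

Suppose that $h$ is not Ricci flat. Case (a) is excluded by Lemma \ref{var}, and case (b) is excluded by the existence of $M$. So $(N,h)$ bounds the collar of case (c). Let $\Sigma$ be a compact hypersurface in the interior of this collar that is cobordant to $N$. At a point where $t|_\Sigma$ is largest, $\Sigma$ touches a leaf from inside, so $H_\Sigma>H_0$ there. Thus the collar satisfies 1--3. It cannot split near $N$, because the slices of $dt^2+e^{2\vep t}h$ have $H\equiv H_0$.
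\end{proof}

\end{document}
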